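\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\barotimes}{\mathbin{\bar{\otimes}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title[A short proof of partial Pontryagin duality]{A short proof of partial Pontryagin duality for actions of quantum groups on C*-algebras}
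\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kitamura extended Baaj--Skandalis duality to a duality between actions of the double crossed product and of the bicrossed product of two matched quantum groups.
We give a simpler proof, with the same hypotheses, procedures and isomorphisms.
Both procedures are obtained by restricting a stabilized action of the bicrossed product to a crossed product.
The equivariance of the two duality isomorphisms is then read off from the constructions.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Taking the crossed product by a locally compact abelian group and then by its Pontryagin dual changes an operator algebra only by a stabilization.
This was proved by Takesaki~\cite{Takesaki} for von Neumann algebras and by Takai~\cite{Takai} for C*-algebras, and was extended to quantum groups by Baaj and Skandalis~\cite{BS}.
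For a regular locally compact quantum group $G$, their theorem identifies actions of $G^{\op}$ with actions of $\wh{G}$ up to equivariant Morita equivalence.

A matching of $G$ with a second quantum group $H$ produces two larger quantum groups.
The bicrossed product~\cite{VV} contains $\wh{G}$, and the double crossed product~\cite{BV} contains $G^{\op}$.
Baaj and Vaes~\cite[Proposition~6.1]{BV} turned an action of the latter on a von Neumann algebra into an action of the former on the crossed product by $G^{\op}$.
Kitamura~\cite[Theorem~4.5]{Kit} did this for C*-algebras, found a procedure in the opposite direction, and proved that the two are mutually inverse up to equivariant Morita equivalence.
This partial Pontryagin duality is the basis of his results on twisted tensor products and equivariant Kasparov theory.
A related duality for tensor categories appears in~\cite{AKK}, but for locally compact quantum groups we know of no proof other than the original one.

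In this article we give a simpler proof of Kitamura's theorem, including the construction of both procedures; see Theorem~\ref{thm:main}.
In~\cite{Kit} the procedures are built first, and their composites are then identified by six computations on generators.
We use the duality to build the procedures.
The bicrossed product $Q$ has a representation on $L^2(G)$, so every action of $Q$ can be stabilized by $\cK(L^2(G))$.
For a $Q$-C*-algebra $B$, the crossed product $\wh{G}\ltimes B$ consists of multipliers of the stabilization, and on these multipliers the action factors through the quotient $H$ of $Q$.
We take this as the definition of the $H$-action.
It is then automatically a coassociative $*$-homomorphism, and one half of the duality is little more than the definition.
In the other direction, we transport a stabilized $H$-action along the Baaj--Skandalis isomorphism and compute it once, on the whole of $G^{\op}\ltimes A$.
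This single computation shows that the $Q$-action on $G^{\op}\ltimes A$ is continuous, that it extends the dual action, and that the other half of the duality holds.
We need neither the auxiliary action of~\cite[Proposition~3.12]{Kit} nor any formula for the right regular representations of $Q$, $\wh{Q}$ or the double crossed product.

No lemma or proposition proved in~\cite{Kit} is assumed, but several ingredients come from there.
These are the representation $X^{\sm}$, the formulas for the two actions, and the short verifications of Lemma~\ref{lem:X}~(1) and of the Yetter--Drinfeld condition in Proposition~\ref{prop:QtoYD}.
Letting a quotient act after a stabilization is a familiar idea for groups~\cite{PR,Ech}.
Formula~\eqref{eq:landstad} is the map used in Vaes's version~\cite[Theorem~6.7]{Vaes:impr} of Landstad duality~\cite{Landstad}, although that theorem is not used.
The continuity criterion in Lemma~\ref{lem:cont} is due to Baaj, Skandalis and Vaes~\cite{BSV}.

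Section~\ref{sec:prelim} fixes notation and states Baaj--Skandalis duality.
Section~\ref{sec:matching} lists the facts about matchings that we take from~\cite{VV,BV} and derives three properties of $X^{\sm}$.
The two procedures and the duality are in Section~\ref{sec:procedure}.

\section{Preliminaries}\label{sec:prelim}

Tensor products of C*-algebras are spatial, $\sigma$ is the flip, and $[\,\cdot\,]$ denotes the closed linear span.
We use leg numbering for operators and for maps.
Non-degenerate $*$-homomorphisms are extended to multiplier algebras without comment.
Coefficient algebras are represented faithfully and non-degenerately, so identities between normal maps can be tensored with the identity and applied to multipliers.

\subsection{Locally compact quantum groups}

Our references are~\cite{KV1,KV2}, and our conventions agree with~\cite{Kit}.
For a locally compact quantum group $G$, let $C_0(G)\subset L^\infty(G)$ be its reduced C*-algebra and put $\cK(G)=\cK(L^2(G))$.
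The dual $\cK(G)^*$ is identified with the normal functionals on $\cB(L^2(G))$.
Let $\Delta$ be the comultiplication, $W\in\cM(C_0(G)\otimes C_0(\wh{G}))$ the left regular representation, and $J,\wh{J}$ the modular conjugations of the left Haar weights of $G,\wh{G}$.
The unitary antipode is $R(x)=\wh{J}x^*\wh{J}$.
The unitary $U=J\wh{J}$ has scalar square, so $\Ad U=\Ad U^*$, and $\Ad U$ maps $L^\infty(G)$ and $L^\infty(\wh{G})$ onto their commutants.
The other regular representations are
\begin{align}\label{eq:reg}
\wh{W}=W_{21}^*,\qquad V=U_1\wh{W}^*U_1^*,\qquad \wh{V}=U_1W^*U_1^* .
\end{align}
For $x\in L^\infty(G)$ and $y\in L^\infty(\wh{G})$ we have
\begin{align}\label{eq:comult}
\Delta(x)=W^*x_2W=Vx_1V^*,\qquad \wh{\Delta}(y)=\wh{W}^*y_2\wh{W}=\wh{V}y_1\wh{V}^* .
\end{align}
The quantum group $G^{\op}$ has comultiplication $\sigma\Delta$.
Symbols without an index always refer to $G$; for another quantum group $F$ we write $\Delta_F$, $W^F$, and so on.

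We call $F$ \emph{regular} if $[C_0(F)C_0(\wh{F})]=\cK(F)$.
Then $\wh{F}$ and $F^{\op}$ are regular, and by~\cite[Section~3]{BS},
\begin{align}\label{eq:regular}
[\cK(F)_1V^FC_0(F)_2]=\cK(F)\otimes C_0(F).
\end{align}

\subsection{Actions and crossed products}

An \emph{action} of $F$ on a C*-algebra $D$ will always mean a continuous left action.
This is an injective non-degenerate $*$-homomorphism $\delta\colon D\to\cM(C_0(F)\otimes D)$ with
\[
(\id\otimes\delta)\delta=(\Delta_F\otimes\id)\delta,\qquad [C_0(F)_1\delta(D)]=C_0(F)\otimes D .
\]
In particular the slices $(\omega\otimes\id)\delta(D)$, $\omega\in\cK(F)^*$, span a dense subspace of $D$.
The following converse is a form of~\cite[Proposition~5.8]{BSV}, whose argument we repeat.

\begin{lem}\label{lem:cont}
Let $F$ be regular, $E\subset\cM(D)$ a non-degenerate C*-subalgebra, and $\gamma\colon E\to\cM(C_0(F)\otimes D)$ an injective $*$-homomorphism.
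Put $\gamma_\omega=(\omega\otimes\id)\gamma$ for $\omega\in\cK(F)^*$.
Suppose that the sets $\gamma_\omega(E)$ have closed linear span $E$, and that
$\gamma\gamma_\omega=(\omega\otimes\id\otimes\id)(\Delta_F\otimes\id)\gamma$ for all $\omega$.
Then $\gamma$ is an action of $F$ on $E$.
\end{lem}

\begin{proof}
As $\omega$ varies, it absorbs $\cK(F)$ on both sides.
Using $V^F\in\cM(\cK(F)\otimes C_0(F))$ and then \eqref{eq:regular},
\begin{align*}
[\gamma(E)C_0(F)_1]
&=\bigl[(\omega\otimes\id\otimes\id)\bigl(V^F_{12}\gamma(E)_{13}V^{F*}_{12}C_0(F)_2\bigr)\bigr]\\
&=\bigl[(\omega\otimes\id\otimes\id)\bigl(V^F_{12}C_0(F)_2\gamma(E)_{13}\bigr)\bigr]
=C_0(F)\otimes E .
\end{align*}
So $\gamma$ maps non-degenerately into $\cM(C_0(F)\otimes E)$.
The second hypothesis is the sliced form of the action identity.
\end{proof}

The second hypothesis is automatic when $\gamma$ is the restriction to $E$ of an action on $D$.

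A \emph{representation} of $F$ on $\cH$ is a unitary $X\in L^\infty(F)\barotimes\cB(\cH)$ with $(\Delta_F\otimes\id)(X)=X_{13}X_{23}$.
If $F$ is regular and $\delta$ is an action on $D$, then
\[
f\mapsto\Ad X^*_{12}\bigl((\id\otimes\delta)(f)\bigr)_{213}
\]
is an action on $\cK(\cH)\otimes D=\cK_D(\cH\otimes D)$, and $\cH\otimes D$ is an equivariant Morita equivalence between it and $(D,\delta)$; see~\cite[Remark~12.5]{Vaes:impr}.
We call this action the \emph{stabilization of $\delta$ by $X$}.

From now on $G$ is regular and $\cK=\cK(G)$.
For an action $\alpha$ of $G^{\op}$ on $A$ and an action $\beta$ of $\wh{G}$ on $B$, the reduced crossed products and dual actions are
\begin{align*}
G^{\op}\ltimes A&=[(UC_0(\wh{G})U^*)_1\alpha(A)]\subset\cM(\cK\otimes A),
&\wh{\alpha}&=\Ad\wh{V}^*_{21}(-)_{23},\\
\wh{G}\ltimes B&=[C_0(G)_1\beta(B)]\subset\cM(\cK\otimes B),
&\wh{\beta}&=\Ad V_{21}(-)_{23}.
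\end{align*}
Here $\wh{\alpha}$ is an action of $\wh{G}$ and $\wh{\beta}$ is an action of $G^{\op}$, with $\wh{\beta}(x_1)=\Delta(x)_{21}$ and $\wh{\beta}(\beta(b))=1\otimes\beta(b)$.
Let $\alpha_{\cK}$ be the stabilization of $\alpha$ by the representation $V_{21}^*$ of $G^{\op}$.

\begin{thm}[Baaj--Skandalis duality, {\cite[Section~7]{BS}}]\label{thm:BS}
\leavevmode
\begin{enumerate}
\item
The map $\eta_A=(\id\otimes\alpha)^{-1}\Ad\bigl((J\otimes\wh{J})W^*(J\otimes\wh{J})\bigr)_{12}$ is a $G^{\op}$-equivariant $*$-isomorphism from $\wh{G}\ltimes(G^{\op}\ltimes A)$ onto $(\cK\otimes A,\alpha_{\cK})$.
For $x\in C_0(G)$ and $b\in G^{\op}\ltimes A$,
\[
\eta_A(x_1)=x_1,\qquad \eta_A(\wh{\alpha}(b))=U_1bU_1^* .
\]
\item
The map $\wh{\eta}_B=(\id\otimes\beta)^{-1}\Ad W_{21}$ is a $*$-isomorphism from $G^{\op}\ltimes(\wh{G}\ltimes B)$ onto $\cK\otimes B$.
For $y\in UC_0(\wh{G})U^*$ and $e\in\wh{G}\ltimes B$,
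\[
\wh{\eta}_B(y_1)=y_1,\qquad \wh{\eta}_B(\wh{\beta}(e))=e .
\]
\end{enumerate}
\end{thm}

The values on generators follow from \eqref{eq:comult}, since the unitary in (1) equals $U_2\wh{V}^*U_2^*=U_1V_{21}U_1^*$ and the one in (2) equals $\wh{W}^*$.

\section{Bicrossed products and double crossed products}\label{sec:matching}

\begin{df}
A \emph{matching} of $G$ and $H$ is a $*$-automorphism $\sm$ of $L^\infty(G)\barotimes L^\infty(H)$ such that
\begin{align}\label{eq:matching}
(\Delta\otimes\id)\sm=\sm_{23}\sm_{13}(\Delta\otimes\id),\qquad
(\id\otimes\Delta_H)\sm=\sm_{13}\sm_{12}(\id\otimes\Delta_H).
\end{align}
We put $\rho(x)=\sm(x\otimes1)$ and $\theta(n)=\sm(1\otimes n)$.
The matching is \emph{continuous} if it restricts to an automorphism of $C_0(G)\otimes C_0(H)$.
It is \emph{continuous in the strict sense} if in addition
\begin{align}\label{eq:strict}
[C_0(H)_2\,\rho(C_0(G))]=C_0(G)\otimes C_0(H).
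\end{align}
\end{df}

The \emph{bicrossed product} $Q=\wh{G}\rtimes_{\sm}H$ of~\cite[Theorem~2.13]{VV} has $L^2(Q)=L^2(G)\otimes L^2(H)$, which always occupies two legs.
The algebra $L^\infty(Q)$ is generated by $L^\infty(\wh{G})\otimes1$ and $\theta(L^\infty(H))$, and its comultiplication is given by
\begin{align}\label{eq:DeltaQ}
\Delta_Q\theta=(\theta\otimes\theta)\Delta_H,\qquad
(\id\otimes\Delta_Q)(W_{12})=W_{14}\,\sm_{45}\sm_{15}(W_{12}).
\end{align}
The first identity implies $R^Q\theta=\theta R^H$ by~\cite[Proposition~5.45]{KV1}.
Put
\[
Y=\sm_{23}(\wh{W}_{12})=(\id\otimes\rho)(\wh{W}),\qquad U^r=\wh{J}^Q(J\otimes\wh{J}^H).
\]
We need the following published facts about these unitaries.

\begin{thm}[\cite{VV,BV}]\label{thm:facts}
Every matching satisfies the following.
\begin{enumerate}
\item $W^Q=\sm_{12}(W^H_{24})\,Y_{134}$.
\item $U^r\in\cB(L^2(G))\barotimes L^\infty(H)$, $(\id\otimes\Delta_H)(U^r)=U^r_{13}U^r_{12}$, and $\rho(x)=U^rx_1U^{r*}$.
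\item $\sm_{12}(U^r_{32}V_{31})=V_{31}U^r_{32}$.
\item $\sm(R\otimes R^H)=(R\otimes R^H)\sm^{-1}$.
\end{enumerate}
If $G$ and $H$ are regular and $\sm$ is continuous, then $Q$ is regular and $C_0(Q)=[C_0(\wh{G})_1\theta(C_0(H))]$.
\end{thm}

Items (1) and (2) come from~\cite{VV,Vaes:impl} and are collected in~\cite[Section~2]{BV}.
Item (3) is from~\cite[Theorem~5.3]{BV}, in the form recorded in~\cite[Theorem~3.3]{Kit} up to renumbering the legs.
Item (4) is~\cite[Lemma~3.6]{BV}, and the last assertion is in~\cite[Section~9]{BV}.

For the rest of the article, $G$ and $H$ are regular and $\sm$ is continuous.
Then $\theta\colon C_0(H)\to\cM(C_0(Q))$ is non-degenerate, and $C_0(Q)$ is a non-degenerate subalgebra of $\cM(\cK\otimes C_0(H))$.
The unitary $Y$ is the bicharacter of the inclusion of $\wh{G}$ in $Q$.
By~\cite{MRW}, an action $\wt{\beta}$ of $Q$ on $B$ has a \emph{restriction} to $\wh{G}$, which is the unique action $\beta$ with
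\begin{align}\label{eq:res}
(\id\otimes\wt{\beta})\beta(b)=Y_{123}^*\,\wt{\beta}(b)_{234}\,Y_{123}\qquad(b\in B).
\end{align}

\subsection{Actions of the double crossed product}

The \emph{double crossed product} $G^{\op}\bowtie_{\sm}H$ is $L^\infty(G)\barotimes L^\infty(H)$ with the comultiplication $\sigma_{23}\sm_{23}(\sigma\Delta\otimes\Delta_H)$.
Its actions are the maps $(\id\otimes\lambda)\alpha$ for pairs $(\alpha,\lambda)$ of the following kind~\cite[Proposition~3.10]{Kit}.
The duality theorem is a statement about these pairs, so this correspondence will not be used.

\begin{df}
An \emph{$\sm$-YD C*-algebra} is a triple $(A,\alpha,\lambda)$, where $\alpha$ is an action of $G^{\op}$ on $A$ and $\lambda$ is an action of $H$ on $A$, satisfying the Yetter--Drinfeld condition
\begin{align}\label{eq:YD}
\sm_{12}(\id\otimes\lambda)\alpha=\sigma_{12}(\id\otimes\alpha)\lambda .
\end{align}
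\end{df}

Given such a triple, let $\lambda_{\cK}$ be the stabilization of $\lambda$ by the representation $U^{r*}_{21}$ of $H$.
Then $(\cK\otimes A,\alpha_{\cK},\lambda_{\cK})$ is again an $\sm$-YD C*-algebra.
Indeed, for $f\in\cK\otimes A$,
\begin{align*}
(\id\otimes\lambda_{\cK})\alpha_{\cK}(f)
&=\Ad(U^r_{32}V_{31})\bigl((\id\otimes(\id\otimes\lambda)\alpha)(f)\bigr)_{3124},\\
\sigma_{12}(\id\otimes\alpha_{\cK})\lambda_{\cK}(f)
&=\Ad(V_{31}U^r_{32})\bigl((\id\otimes\sigma_{12}(\id\otimes\alpha)\lambda)(f)\bigr)_{3124},
\end{align*}
and $\sm_{12}$ carries the first line to the second by Theorem~\ref{thm:facts}~(3).
The same computation on $L^2(G)\oplus\bC$ shows that $L^2(G)\otimes A$ is an $\sm$-YD Morita equivalence.

\subsection{A representation of the bicrossed product}

Define an injective normal $*$-homomorphism
\[
\iota\colon\cB(L^2(G))\barotimes L^\infty(H)\to L^\infty(Q)\barotimes\cB(L^2(G)),\qquad
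\iota(z)=\sm_{12}(z_{32}).
\]
Thus $\iota(f\otimes n)=\theta(n)\otimes f$.
By \eqref{eq:matching} we have $\iota(\theta(n))=((\Delta\otimes\id)\theta(n))_{312}$, that is,
\begin{align}\label{eq:iotatheta}
\iota(\theta(n))=\Ad W_{31}^*(\theta(n)_{12})=\Ad V_{31}(\theta(n)_{32}).
\end{align}
Define a unitary $X=X^{\sm}\in L^\infty(Q)\barotimes\cB(L^2(G))$ by
\[
X^*=U_3\,W_{31}\,\iota(U^r)\,U_3^* .
\]
This is the unitary of~\cite[Lemma~3.11]{Kit}, where $\sm_{12}$ is written as a conjugation.

\begin{lem}\label{lem:X}
\leavevmode
\begin{enumerate}
\item $X$ is a representation of $Q$ on $L^2(G)$.
\item $\Ad X^*(\iota(z))=\iota(\sm(z))$ for $z\in L^\infty(G)\barotimes L^\infty(H)$.
\item $\Ad(X^*Y_{312}^*)(k_{12})=\iota(k)=\Ad V_{31}(k_{32})$ for $k\in L^\infty(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $u=\iota(U^r)$. By \eqref{eq:DeltaQ} and Theorem~\ref{thm:facts}~(2),
\[
(\Delta_Q\otimes\id)(W_{31}u)=(W_{53}u_{345}W_{51}u_{345}^*)(u_{345}u_{125})=(W_{53}u_{345})(W_{51}u_{125}).
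\]

(2) It suffices to take $z=\sm^{-1}(x\otimes n)$.
We have $U^rU_1=\wh{J}^Q(\wh{J}\otimes\wh{J}^H)$, so Theorem~\ref{thm:facts}~(4) gives
\[
\Ad(U^rU_1)(z)=\wh{J}^Q\rho(R(x))^*\,\theta(R^H(n))^*\wh{J}^Q=(UxU^*)_1\,\theta(n).
\]
The last step uses $\wh{J}^QU^r=J\otimes\wh{J}^H$ for the first factor and $R^Q\theta=\theta R^H$ for the second.
Now $(UxU^*)_3$ commutes with $W_{31}$, so by \eqref{eq:iotatheta},
\[
\Ad X^*(\iota(z))=\Ad(U_3W_{31})\bigl((UxU^*)_3\,\iota(\theta(n))\bigr)=\theta(n)\otimes x=\iota(\sm(z)).
\]

(3) Let $k=\theta(n)$. The second equality is \eqref{eq:iotatheta}.
Since $\rho$ and $\theta$ have commuting ranges, $Y_{312}$ commutes with $k_{12}=\iota(1\otimes n)$, and the first equality follows from (2).

Let $k=y\otimes1$ with $y\in L^\infty(\wh{G})$, so that $\iota(k)=y_3$. This commutes with $V_{31}$.
By \eqref{eq:reg} we have $Y^*_{312}=U_3\sm_{12}(V_{31})U_3^*$, so Theorem~\ref{thm:facts}~(3) gives
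\[
X^*Y_{312}^*=U_3W_{31}V_{31}U^r_{32}U_3^*=\wh{V}^*_{31}\wh{W}^*_{31}\,(U_3U^r_{32}U_3^*).
\]
The last factor commutes with $y_1$, and $\Ad(\wh{V}_{31}^*\wh{W}_{31}^*)(y_1)=y_3$ by \eqref{eq:comult}.
\end{proof}

With a coefficient algebra $D$, we also write $\iota$ for the injective map
\[
(\theta\otimes\id\otimes\id)\sigma_{12}\colon\cM(\cK\otimes C_0(H)\otimes D)\to\cM(C_0(Q)\otimes\cK\otimes D).
\]

\section{Duality procedures}\label{sec:procedure}

\subsection{From the double crossed product to the bicrossed product}

Let $(A,\alpha,\lambda)$ be an $\sm$-YD C*-algebra.
Then $(\theta\otimes\id)\lambda$ is an action of $Q$ on $A$.
Its stabilization by $X$ is the action
\[
\kappa_A=\Ad X^*_{123}\circ\iota\circ(\id\otimes\lambda)
\]
of $Q$ on $\cK\otimes A$.

\begin{prop}\label{prop:YDtoQ}
Put $B=G^{\op}\ltimes A\subset\cM(\cK\otimes A)$.
\begin{enumerate}
\item
The action $\kappa_A$ restricts to an action $\wt{\delta}$ of $Q$ on $B$, whose restriction to $\wh{G}$ is $\wh{\alpha}$.
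For $a\in A$ and $y\in UC_0(\wh{G})U^*$,
\begin{align}\label{eq:delta}
\wt{\delta}(\alpha(a))=(\theta\otimes\alpha)\lambda(a),\qquad
\wt{\delta}(y_1)=\Ad X_{123}^*(y_3).
\end{align}
\item
The action $\gamma_A=(\id\otimes\eta_A^{-1})\lambda_{\cK}\eta_A$ of $H$ on $\wh{G}\ltimes B$ satisfies
$\gamma_A(x_1)=\rho(x)_{21}$ for $x\in C_0(G)$, and $\gamma_A\wh{\alpha}=\sigma_{12}\wt{\delta}$.
\end{enumerate}
We write $\bfJ(A)=(G^{\op}\ltimes A,\wt{\delta})$.
\end{prop}

\begin{proof}
Put $E=\wh{G}\ltimes B$ and $\Gamma=\sigma_{12}\gamma_A$.
As $\eta_A$ fixes $C_0(G)_1$ and $U^r$ implements $\rho$, we have $\Gamma(x_1)=\rho(x)_{12}$.
We compute $\Gamma\wh{\alpha}(b)$ for $b\in B$.

Put $f=\eta_A\wh{\alpha}(b)=U_1bU_1^*$.
The equivariance of $\eta_A$ gives $\alpha_{\cK}(x_1)=\Delta(x)_{21}$ and $\alpha_{\cK}(f)=1\otimes f$.
Hence
\begin{align}\label{eq:landstad}
\eta_A^{-1}=\Ad(U_2W_{21})\circ\alpha_{\cK},
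\end{align}
because both sides fix $x_1$ and, since $\wh{V}^*_{21}=U_2W_{21}U_2^*$, both send $f$ to $\wh{\alpha}(b)$.
Using \eqref{eq:YD} for $\cK\otimes A$, we get
\begin{align}\label{eq:key}
\begin{aligned}
\Gamma\wh{\alpha}(b)
&=\Ad(U_3W_{31})\,\sigma_{12}(\id\otimes\alpha_{\cK})\lambda_{\cK}(f)
=\Ad(U_3W_{31})\,\sm_{12}(1\otimes\lambda_{\cK}(f))\\
&=\Ad\bigl(U_3W_{31}\iota(U^r)U_3\bigr)\,\iota(\id\otimes\lambda)(b)
=\kappa_A(b).
\end{aligned}
\end{align}

Thus $\Gamma(E)=[\rho(C_0(G))_{12}\kappa_A(B)]$.
Let $\omega$ run over $\cK(Q)^*$ and $\omega'$ over $\cK^*$.
The functionals $\omega$ absorb $\rho(C_0(G))$, and $\gamma_A$ and $\wh{\alpha}$ are actions, so
\[
[(\omega\otimes\id)\kappa_A(B)]=[(\omega\otimes\id)\Gamma(E)]=[(\omega'\otimes\id)(E)]=B .
\]
By Lemma~\ref{lem:cont}, $\kappa_A$ restricts to an action $\wt{\delta}$ on $B$, and \eqref{eq:key} proves (2).

Next apply $\id\otimes\Gamma$ to $(\id\otimes\wh{\alpha})\wh{\alpha}(b)=\Ad\wh{W}_{12}^*(1\otimes\wh{\alpha}(b))$.
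The result is $(\id\otimes\wt{\delta})\wh{\alpha}(b)=\Ad Y^*_{123}(1\otimes\wt{\delta}(b))$.
By \eqref{eq:res}, the restriction of $\wt{\delta}$ to $\wh{G}$ is $\wh{\alpha}$.

The second formula in \eqref{eq:delta} holds by the definition of $\kappa_A$.
The first follows from Lemma~\ref{lem:X}~(2) and \eqref{eq:YD}:
\[
\kappa_A(\alpha(a))=\iota\,\sm_{12}(\id\otimes\lambda)\alpha(a)
=\iota\,\sigma_{12}(\id\otimes\alpha)\lambda(a)=(\theta\otimes\alpha)\lambda(a).\qedhere
\]
\end{proof}

\subsection{From the bicrossed product to the double crossed product}

Let $\wt{\beta}$ be an action of $Q$ on a C*-algebra $B$, and let $\beta$ be its restriction to $\wh{G}$.
The stabilization of $\wt{\beta}$ by $X$ is the action
\[
\wh{\kappa}_B(f)=\Ad X_{123}^*\bigl((\id\otimes\wt{\beta})(f)\bigr)_{3124}
\]
of $Q$ on $\cK\otimes B$.

\begin{prop}\label{prop:QtoYD}
Suppose that $\sm$ is continuous in the strict sense, and put $E=\wh{G}\ltimes B\subset\cM(\cK\otimes B)$.
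There is a unique action $\gamma$ of $H$ on $E$ with
\begin{align}\label{eq:defgamma}
\wh{\kappa}_B(e)=(\theta\otimes\id)\gamma(e)\qquad(e\in E).
\end{align}
For $x\in C_0(G)$ and $b\in B$ it satisfies
\begin{align}\label{eq:gamma}
\gamma(x_1)=\rho(x)_{21},\qquad \gamma(\beta(b))=\wt{\beta}(b)_{213},
\end{align}
and $\wh{\bfJ}(B)=(E,\wh{\beta},\gamma)$ is an $\sm$-YD C*-algebra.
\end{prop}

\begin{proof}
Write $\kappa=\wh{\kappa}_B$.
By Lemma~\ref{lem:X}~(2), and by \eqref{eq:res} together with Lemma~\ref{lem:X}~(3),
\begin{align}\label{eq:kappa}
\kappa(x_1)=\iota(\rho(x)_{12}),\qquad \kappa\beta(b)=\iota\wt{\beta}(b).
\end{align}
So $\kappa(E)$ lies in the range of $\iota$.
Hence \eqref{eq:defgamma} defines an injective $*$-homomorphism $\gamma\colon E\to\cM(C_0(H)\otimes\cK\otimes B)$, and \eqref{eq:gamma} holds.

To see that $\gamma$ is an action, we first show that
\begin{align}\label{eq:cocycle}
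\kappa\beta(b)=\Ad\wh{W}_{13}\bigl((\id^{\otimes2}\otimes\beta)\wt{\beta}(b)\bigr).
\end{align}
The comultiplication of $H$ is implemented by $W^{H*}$, and $\sm_{12}(W^{H*}_{24})=Y_{134}W^{Q*}$ by Theorem~\ref{thm:facts}~(1).
So \eqref{eq:DeltaQ} and \eqref{eq:kappa} give
\begin{align*}
(\id^{\otimes2}\otimes\kappa)\kappa\beta(b)
&=(\Delta_Q\otimes\id^{\otimes2})\iota\wt{\beta}(b)
=(\id^{\otimes2}\otimes\iota)\Ad\bigl(\sm_{12}(W^{H*}_{24})\bigr)\bigl(\wt{\beta}(b)_{345}\bigr)\\
&=(\id^{\otimes2}\otimes\iota)\Ad Y_{134}\bigl((\id^{\otimes2}\otimes\wt{\beta})\wt{\beta}(b)\bigr)
=(\id^{\otimes2}\otimes\kappa)\Ad\wh{W}_{13}\bigl((\id^{\otimes2}\otimes\beta)\wt{\beta}(b)\bigr).
\end{align*}
Since $\kappa$ is injective, \eqref{eq:cocycle} follows.

Applying $\iota$ to \eqref{eq:strict} shows that $[\cK(Q)_{12}\kappa(C_0(G)_1)]=\cK(Q)\otimes C_0(G)\otimes1$.
The unitary $\wh{W}_{13}$ is a multiplier of this algebra and of $\cK(Q)\otimes E$.
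Therefore \eqref{eq:cocycle} yields
\[
[\cK(Q)_{12}\kappa(E)]
=\bigl[C_0(G)_3\,(\id^{\otimes2}\otimes\beta)\bigl(\cK(Q)_{12}\wt{\beta}(B)\bigr)\,\wh{W}_{13}^*\bigr]
=\cK(Q)\otimes E .
\]
Every normal functional on $L^\infty(H)$ has the form $\omega\theta$ with $\omega\in\cK(Q)^*$, and $\gamma_{\omega\theta}=(\omega\otimes\id)\kappa$ on $E$.
So the slices of $\gamma(E)$ have closed linear span $E$.
The other hypothesis of Lemma~\ref{lem:cont} passes from $\kappa$ to $\gamma$, because $\theta$ is injective and intertwines the comultiplications.
Thus $\gamma$ is an action.

It remains to check \eqref{eq:YD} for $(\wh{\beta},\gamma)$.
On $x_1$ the two sides are $\sm_{12}\sm_{32}(\Delta(x)_{31})$ and $((\Delta\otimes\id)\rho(x))_{312}$, which agree by \eqref{eq:matching}.
On $\beta(b)$ they are $\iota\wt{\beta}(b)$ and $\Ad V_{31}(\wt{\beta}(b)_{324})$, which agree by Lemma~\ref{lem:X}~(3).
\end{proof}

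\subsection{Duality result}

Formulas \eqref{eq:delta} and \eqref{eq:gamma} are the ones that characterize the actions in~\cite[Propositions~4.1 and~4.4]{Kit}.
So $\bfJ$ and $\wh{\bfJ}$ are the procedures called $\bfJ^{\sm}_G$ and $\wh{\bfJ}^{\sm}_G$ there.

\begin{thm}[{Kitamura~\cite[Theorem~4.5]{Kit}}]\label{thm:main}
Let $G$ and $H$ be regular locally compact quantum groups, with a matching $\sm$ that is continuous in the strict sense.
\begin{enumerate}
\item
For every $\sm$-YD C*-algebra $(A,\alpha,\lambda)$, the map
\[
\eta_A=(\id\otimes\alpha)^{-1}\Ad\bigl((J\otimes\wh{J})W^*(J\otimes\wh{J})\bigr)_{12}\colon
\wh{\bfJ}\bfJ(A)\to\cK_A(L^2(G)\otimes A)
\]
is a $G^{\op}$- and $H$-equivariant $*$-isomorphism.
Here $G^{\op}\bowtie_{\sm}H$ acts on $L^2(G)$ through $U^r_{32}V_{31}$, so the actions on the right are $\alpha_{\cK}$ and $\lambda_{\cK}$.
\item
For every C*-algebra $B$ with an action $\wt{\beta}$ of $\wh{G}\rtimes_{\sm}H$, whose restriction to $\wh{G}$ we denote by $\beta$, the map
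\[
\wh{\eta}_B=(\id\otimes\beta)^{-1}\Ad W_{21}\colon
\bfJ\wh{\bfJ}(B)\to\cK_B(L^2(G)\otimes B)
\]
is a $\wh{G}\rtimes_{\sm}H$-equivariant $*$-isomorphism.
Here $\wh{G}\rtimes_{\sm}H$ acts on $L^2(G)$ through $X^{\sm*}$, so the action on the right is $\wh{\kappa}_B$.
\end{enumerate}
In particular, $\bfJ$ and $\wh{\bfJ}$ are mutually inverse up to equivariant Morita equivalence.
\end{thm}

\begin{proof}
(1) By Proposition~\ref{prop:YDtoQ}~(1), the $G^{\op}$-C*-algebra underlying $\wh{\bfJ}\bfJ(A)$ is the double crossed product algebra $\wh{G}\ltimes(G^{\op}\ltimes A)$ of Theorem~\ref{thm:BS}~(1).
So $\eta_A$ is a $G^{\op}$-equivariant $*$-isomorphism.
By \eqref{eq:gamma} and Proposition~\ref{prop:YDtoQ}~(2), the $H$-action on $\wh{\bfJ}\bfJ(A)$ is $\gamma_A$, which is by definition $\lambda_{\cK}$ transported along $\eta_A$.

(2) By Theorem~\ref{thm:BS}~(2), $\wh{\eta}_B$ is a $*$-isomorphism that fixes $y_1$ for $y\in UC_0(\wh{G})U^*$ and sends $\wh{\beta}(e)$ to $e$ for $e\in\wh{G}\ltimes B$.
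Let $\wt{\delta}$ be the action on $\bfJ\wh{\bfJ}(B)$.
Proposition~\ref{prop:YDtoQ} for $A=\bC$ shows that $\Ad X^*(y_3)\in\cM(C_0(Q)\otimes UC_0(\wh{G})U^*)$.
Hence \eqref{eq:delta} and \eqref{eq:defgamma} give
\[
(\id^{\otimes2}\otimes\wh{\eta}_B)\wt{\delta}(y_1)=\Ad X_{123}^*(y_3)=\wh{\kappa}_B(y_1),\qquad
(\id^{\otimes2}\otimes\wh{\eta}_B)\wt{\delta}(\wh{\beta}(e))=(\theta\otimes\id)\gamma(e)=\wh{\kappa}_B(e).
\]
The products $y_1\wh{\beta}(e)$ span a dense subspace of $\bfJ\wh{\bfJ}(B)$, so $\wh{\eta}_B$ is equivariant.
\end{proof}

\begin{rem}
Condition \eqref{eq:strict} was used only to show that $\gamma$ is continuous in Proposition~\ref{prop:QtoYD}.
It is necessary there: for $B=\bC$ we have $\gamma=\sigma\rho$ on $C_0(G)$, and the continuity of this action is exactly \eqref{eq:strict}.
\end{rem}

\end{document}
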